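\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\proofof}[1]{\noindent{\textit{Proof of #1.}}}
\newcommand{\fin}{\hfill$\square$\bigskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Zt}{\Z[t^{\pm1}]}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\Ke}{\mathcal{K}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\Sat}{\mathcal{N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title{Realizing isomorphisms of Blanchfield forms\\ by two null LP-surgeries}
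\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moussard proved that an isomorphism between the rational Blanchfield forms of two null-homologous knots in rational homology spheres
is induced by some finite sequence of null Lagrangian-preserving surgeries. We prove that two surgeries always suffice, and that this bound
is attained in every equivalence class. We also remove the hypotheses on the knot and on the ambient manifold. The result holds for all
compact oriented 3-manifolds with a connected infinite cyclic covering, once the Blanchfield form is completed by peripheral data.
An integral version classifies knots in rational homology spheres up to the null-moves of Garoufalidis and Rozansky.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

By a theorem of Matveev \cite{Mat}, the first homology group and its linking form classify closed 3-manifolds up to Borromean surgeries.
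Garoufalidis and Rozansky \cite{GR}, building on \cite{Mat,NS,Tro}, obtained an equivariant analogue: the integral Blanchfield form
classifies knots in integral homology spheres up to null-moves. In \cite{M1}, Moussard treated {\em $\Q$SK-pairs} $(M,K)$, where $K$ is
a null-homologous knot in a rational homology sphere $M$. She proved that any isomorphism of rational Alexander modules which preserves
the Blanchfield form is induced, up to a power of $t$, by a finite sequence of null Lagrangian-preserving surgeries. She gave
an example where one surgery is not enough, and she proved an integral realization theorem for knots in integral homology spheres.
These results describe the degree zero part of the theory of finite type invariants studied in \cite{Les,M4,AM}.
In the non-equivariant setting, Moussard realized isomorphisms of linking forms in \cite{M3}, and an extension of Matveev's theorem
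to manifolds with boundary, due to Habiro, is announced in \cite{CH}.

The sequence of surgeries in \cite{M1} comes from an S-equivalence of Seifert matrices. This method gives no uniform bound on the length of the sequence,
and it requires a null-homologous knot. In this article, we show that the optimal bound is two. We prove it for the exterior of any knot,
link or graph in any closed oriented 3-manifold, equipped with any connected infinite cyclic covering. In this generality the classical Blanchfield form
is not a complete invariant, and we define a refinement of it which is. We also extend the integral realization theorem to all knots
in rational homology spheres.

Our proofs do not use the realization theorems of \cite{M1} or the algebra of \cite{Tro}, but several ideas are borrowed.
Replacing the whole complement of a Seifert surface, and using rational homology tori to divide a homology class, come from \cite[Section 6]{M1} and \cite{M2}.
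Representing generators by curves and then adjusting their linking numbers is the method of \cite{M3}.
Performing all stabilizations before all destabilizations is a geometric form of an argument of Gee \cite{Gee}.

We use the same notation for a cycle and for its homology class.

\subsection{Covered manifolds and Blanchfield systems}

Let $\kk$ be $\Q$ (the {\em rational case}) or $\Z$ (the {\em integral case}), and set $R=\kk[t^{\pm1}]$, with the involution $\bar t=t^{-1}$.
Homology has coefficients in $\kk$ unless others are indicated.

Fix a non-empty closed oriented surface $S$, possibly disconnected, and a covering $\tilde S\to S$ with group $\langle t\rangle\cong\Z$, possibly trivial.

\begin{definition}
A {\em covered manifold} is a compact connected oriented 3-manifold $X$ with $\partial X=S$, together with a connected infinite cyclic covering
$\tilde X\to X$ which extends $\tilde S\to S$. A homeomorphism of covered manifolds is required to have an equivariant lift which is the identity on $\tilde S$.
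\end{definition}

Closed manifolds are included by removing a ball. The preimage in $\tilde X$ of a subset $A\subset X$ is denoted by $\tilde A$.
For a 2-chain $\sigma$ and a 1-chain $y$ in general position in $\tilde X$, set $\sigma\cdot y=\sum_{k\in\Z}\langle\sigma,t^ky\rangle t^k\in R$.
If $x=\partial\sigma$ and $y$ are null-homologous cycles with disjoint projections, their equivariant linking number is $lk_e(x,y)=\sigma\cdot y$.
It satisfies $lk_e(y,x)=\overline{lk_e(x,y)}$.

Fix a set $P\subset S$ with one point in each component of $S$. Let $P^\sharp$ be obtained by moving these points along short fixed arcs in $S$. Set
$$\Al(X)=H_1(\tilde X,\tilde P),\qquad \Mo(X)=H_1(\tilde X,\tilde S),\qquad \Bo=H_1(\tilde S\setminus\tilde P^\sharp,\tilde P).$$
There are natural maps of $R$-modules $\iota:\Bo\to\Al(X)$ and $\partial:\Al(X)\to H_0(\tilde P)$. The cokernel of $\iota$ is $\Mo(X)$,
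and the kernel of $\partial$ is the Alexander module $H_1(\tilde X)$.

Let $x,y\in\Al(X)$ have torsion images in $\Mo(X)$. Choose $\delta\in R\setminus\{0\}$ and $u\in\Bo$ with $\delta x=\iota(u)$.
Move the ends of $y$ to $\tilde P^\sharp$ along the fixed arcs, and represent $x$ and $y$ by chains with disjoint projections which meet $\tilde S$
only at their ends. Choose a 2-chain $\sigma$ in $\tilde X\setminus\tilde P^\sharp$ with $\partial\sigma=\delta x-u$, and set
$$\phi_X(x,y;\delta,u)=\frac1\delta\,\sigma\cdot y\ \in\ \Q(t)/R.$$
This does not depend on the chains. Indeed, a 2-cycle has zero intersection with $y$, since $y$ is torsion in $\Mo(X)$.
A homology of $u$ in $\tilde S\setminus\tilde P^\sharp$ misses $y$, and a homology of $x$ or of $y$ changes $\sigma\cdot y$ by a multiple of $\delta$.
For torsion classes $x,y\in H_1(\tilde X)$ and $u=0$, we recover the classical form of Blanchfield \cite{Bla}.

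\begin{definition}
The (rational or integral) {\em Blanchfield system} of $X$ is $(\Al(X),\iota,\partial,\phi_X)$. Let $X'$ be another covered manifold with boundary $S$.
An {\em isomorphism of Blanchfield systems} is an $R$-isomorphism $\xi:\Al(X)\to\Al(X')$ which commutes with $\iota$ and $\partial$, and which satisfies
$\phi_{X'}(\xi x,\xi y;\delta,u)=\phi_X(x,y;\delta,u)$ for all $x,y,\delta,u$ as above.
\end{definition}

Let $(M,K)$ be a $\Q$SK-pair, with $K$ oriented. The meridian and the preferred longitude identify the boundary of the exterior $X$ of $K$
with a standard torus. We fix a lift of this identification to the coverings, so that $X$ is a covered manifold, and we write $\Al(K)=H_1(\tilde X)$.
The choice of this lift accounts for the power of $t$ in \cite{M1}. We will see in Lemma \ref{lemmaknot} that the Blanchfield system
of such an exterior reduces to $\Al(K)$ with its Blanchfield form.

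\subsection{Null Lagrangian-preserving surgeries}

A {\em $\kk$-homology handlebody} ($\kk$HH) is a compact oriented 3-manifold $A$ with the $\kk$-homology of a handlebody.
Its boundary is connected, and $H_1(\partial A)\to H_1(A)$ is onto. The {\em Lagrangian} $\Lag_A$ is the kernel of this map.
For a $\Z$HH, the integral and rational Lagrangians determine each other.

\begin{definition}
An {\em LP-surgery} $(\frac BA)$ replaces a $\Q$HH $A$ in the interior of a 3-manifold $X$ by a $\Q$HH $B$ with $\partial B=\partial A$ and $\Lag_B=\Lag_A$ over $\Q$.
It is {\em integral} if $A$ and $B$ are $\Z$HH's. If $X$ is a covered manifold, the surgery is {\em null} if the covering is trivial over $A$.
The result $X(\frac BA)$ is then a covered manifold.
\end{definition}

We also allow $A$ to touch $\partial X$, in which case a collar is first added to $X$. For the exterior of a knot in a rational homology sphere, $A$ is null if and only if
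$H_1(A;\Q)\to H_1(X;\Q)$ is zero, which is the condition of \cite{M1}. The {\em null-moves} of \cite{GR} are the null Borromean surgeries.
They are integral null LP-surgeries.

In Section \ref{seccons}, we check that a null LP-surgery induces a canonical isomorphism of Blanchfield systems.
We say that $\xi:\Al(X)\to\Al(X')$ is {\em induced} by a sequence of surgeries on $X$ if the resulting manifold has a homeomorphism to $X'$
which turns the composition of the canonical isomorphisms into $\xi$. In Section \ref{sectop}, we prove:

\begin{theorem}\label{thmain}
Let $X$ and $X'$ be covered manifolds with the same boundary. Every isomorphism between their rational Blanchfield systems is induced
by a sequence of two null LP-surgeries.
\end{theorem}

\begin{corollary}\label{corknot}
Let $(M,K)$ and $(M',K')$ be $\Q$SK-pairs. Every isomorphism $\Al(K)\to\Al(K')$ of rational Alexander modules which preserves the Blanchfield form
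is induced by a sequence of two null LP-surgeries from $(M,K)$ to $(M',K')$.
\end{corollary}

The integral case is treated in the same section.

\begin{theorem}\label{thZ}
Let $X$ and $X'$ be covered manifolds with the same boundary. Assume that the quotient of $H_1(\tilde X,\tilde S;\Z)$ by its $\Zt$-torsion is free over $\Zt$.
Then every isomorphism between their integral Blanchfield systems is induced by a sequence of null-moves, and by a single integral null LP-surgery.
\end{theorem}

The hypothesis holds for the exterior of any knot in a rational homology sphere, since the module is then torsion. In particular:

\begin{corollary}\label{corZ}
Two $\Q$SK-pairs are related by null-moves if and only if there is an isomorphism between their integral Alexander modules which preserves the
$\Q(t)/\Zt$-valued Blanchfield form. Every such isomorphism is induced by null-moves.
\end{corollary}

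In Section \ref{secopt}, we show that the bound of Theorem \ref{thmain} is attained from every starting point, including the trivial knot in $S^3$.

\begin{theorem}\label{thopt}
For every covered manifold $X$, there is a covered manifold which can be obtained from $X$ by two null LP-surgeries, but not by one.
\end{theorem}

The same section contains examples showing that the peripheral data in Theorem \ref{thmain} are needed as soon as a knot is allowed to be non-trivial in homology,
and that the freeness hypothesis in Theorem \ref{thZ} cannot be removed.

\section{Conservation of the Blanchfield system}\label{seccons}

We first adapt \cite[Lemma 2.1]{M1} to our setting, and we then compare Blanchfield systems with Blanchfield forms.

\begin{lemma}\label{lemmacons}
Let $(\frac BA)$ be a null LP-surgery on $X$, integral if $\kk=\Z$. There is a unique isomorphism $\Al(X)\to\Al(X(\frac BA))$
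which is the identity on the relative cycles lying outside $\tilde A$. It is an isomorphism of Blanchfield systems.
\end{lemma}
\begin{proof}
Set $X_0=X\setminus Int(A)$. Since $\partial A$ is connected and $H_1(\partial A)\to H_1(A)$ is onto, the Mayer--Vietoris sequence shows that
$\Al(X)$ is the quotient of $H_1(\tilde X_0,\tilde P)$ by the image of $R\otimes\Lag_A$. The same holds for $B$. This gives the isomorphism, which commutes with $\iota$ and $\partial$.

Represent $x$ and $y$ outside $\tilde A$. If $\delta x=\iota(u)$, there is a chain $\sigma_0$ in $\tilde X_0$ whose boundary is the sum of $\delta x-u$
and of a cycle of $\partial\tilde A$ with class in $R\otimes\Lag_A$. This cycle bounds in both $\tilde A$ and $\tilde B$. Hence both pairings equal $\frac1\delta\sigma_0\cdot y$.
\end{proof}

\begin{lemma}\label{lemmadefect}
Let $\xi:\Al(X)\to\Al(X')$ be an $R$-isomorphism which commutes with $\iota$ and $\partial$. Then
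$\phi_X(x,y;\delta,u)-\phi_{X'}(\xi x,\xi y;\delta,u)$ depends only on the images of $x$ and $y$ in $\Mo(X)$.
\end{lemma}
\begin{proof}
Consider $D=X\cup_S(-X')$ and its covering $\tilde D=\tilde X\cup\tilde X'$. Since $\xi$ commutes with $\partial$, the formula $x\mapsto x-\xi x$ defines a linear map
$\Al(X)\to H_1(\tilde D)$. Since $\xi$ commutes with $\iota$, this map factors through $\Mo(X)$.
If $\sigma$ and $\sigma'$ are the chains which define the two pairings, then $\partial(\sigma-\sigma')=\delta(x-\xi x)$.
As the orientation of $X'$ is reversed in $D$, the difference in the statement is the value of the classical Blanchfield form of $D$ on $(x-\xi x,y-\xi y)$.
\end{proof}

\begin{lemma}\label{lemmaknot}
Let $X$ and $X'$ be the exteriors associated with $\Q$SK-pairs $(M,K)$ and $(M',K')$. Any isomorphism $\xi:\Al(K)\to\Al(K')$ which preserves the $\Q(t)/R$-valued Blanchfield form
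extends to an isomorphism of Blanchfield systems.
\end{lemma}
\begin{proof}
The map $\iota$ factors through $H_1(\tilde S,\tilde P)$, which is generated by lifts $\mu$ and $\lambda$ of the meridian and of the longitude.
The curve $\lambda$ bounds a lift of a Seifert surface, and $\partial\mu$ freely generates the image of $\partial$. Thus $\Al(X)=\Al(K)\oplus R\mu$,
and $\Al(K)\to\Mo(X)$ is an isomorphism. Extend $\xi$ by $\xi(\mu)=\mu$. The extension commutes with $\iota$ and $\partial$.
By Lemma \ref{lemmadefect}, it is enough to compare the pairings for $x,y\in\Al(K)$ and $u=0$, where they agree by hypothesis.
\end{proof}

Hence Corollaries \ref{corknot} and \ref{corZ} follow from Theorems \ref{thmain} and \ref{thZ}.

\section{Relating Seifert surfaces}\label{secSeifert}

This section gathers standard facts, in the form in which we will use them.

Fix a smooth function $f_S:\tilde S\to\mathbb R$ such that $f_S(tp)=f_S(p)+1$ and $0$ is a regular value. Let $c\subset S$ be the projection of $f_S^{-1}(0)$.
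A {\em Seifert surface} of a covered manifold $X$ is the projection $\Sigma$ of $f^{-1}(0)$, where $f:\tilde X\to\mathbb R$ is an extension of $f_S$ with the same two properties.
It is cooriented, and $\partial\Sigma=c$. We identify $\Sigma$ with $f^{-1}(0)$. The manifold $X$ {\em cut along $\Sigma$} is $Y=f^{-1}([0,1])$. Its boundary is
$\Sigma\cup S_c\cup t\Sigma$, where $S_c=f_S^{-1}([0,1])$. We denote by $i_0,i_1:\Sigma\to Y$ the embeddings with images $\Sigma$ and $t\Sigma$.
If $\Sigma$ is connected, then so is $Y$, because the covering is not trivial.

Consider an arc in $Int(X)$ which meets $\Sigma$ exactly at its two ends, and from the same side. Adding a tube along this arc gives a new Seifert surface.
A {\em stabilization} of $\Sigma$ is the result of finitely many such additions and of isotopies relative to $S$.

\begin{lemma}\label{lemmaconn}
Any Seifert surface has a connected stabilization. If the covering is trivial over a $\Q$HH $A\subset Int(X)$, there is a connected Seifert surface disjoint from $A$.
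\end{lemma}
\begin{proof}
Consider the oriented graph dual to $\Sigma$, whose vertices are the components of $X\setminus\Sigma$ and whose edges are the components of $\Sigma$.
If two edges have the same origin, or the same end, join the corresponding components by a tube. When this is no longer possible, the graph is a path or a coherently oriented cycle.
Since $\tilde X$ is connected, some loop has intersection number $1$ with $\Sigma$. Hence the graph is a cycle of length one.

For the second assertion, start from a function $f$ which is locally constant on $\tilde A$, with values in $\frac12+\Z$. Since $\partial A$ is connected, all the tubes can be chosen outside $A$.
\end{proof}

\begin{lemma}\label{lemmastab}
Any two Seifert surfaces of $X$ have a common stabilization.
\end{lemma}
\begin{proof}
Two tubes added to the same surface can be made disjoint, and then added in either order. By induction, any two stabilizations of a surface have a common stabilization.
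Thus having a common stabilization is an equivalence relation.

A surface $\Sigma$ is equivalent to its union with a small sphere. Indeed, make $\Sigma$ connected by tubes which avoid the sphere. The complement is now connected,
so the sphere can be joined by a tube to the appropriate side of the surface. This absorbs the sphere.

Finally, join two functions $f$ by a generic equivariant homotopy relative to $\tilde S$, as in \cite[Chapter 8]{Lick}. The Seifert surfaces sweep out a 3-manifold in $X\times[0,1]$,
on which the time is a Morse function with no critical point near $S\times[0,1]$. At each critical point, a small sphere or a tube is added or removed.
\end{proof}

\begin{lemma}\label{lemmahand}
Let $T$ be a closed connected oriented surface. Any Lagrangian subspace $\Lag$ of $H_1(T;\Q)$ is the Lagrangian of a handlebody bounded by $T$.
One can require that a given non-separating simple closed curve with class in $\Lag$ bounds a disk in this handlebody.
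\end{lemma}
\begin{proof}
If $\Lag\neq0$, it contains a primitive integral class, hence the class of a non-separating simple closed curve $a$. Attach a 2-handle along $a$.
The first homology group of the new surface is $a^\perp/\Q a$, in which $\Lag/\Q a$ is Lagrangian. Conclude by induction on the genus.
\end{proof}

\section{Shortening sequences of LP-surgeries}\label{secshort}

In this section, $\kk=\Q$, and we prove:

\begin{proposition}\label{propshort}
An isomorphism induced by a finite sequence of null LP-surgeries is induced by a sequence of two null LP-surgeries.
\end{proposition}

We introduce a relation between Seifert surfaces which plays the role of rational congruence of Seifert matrices. We show that it can be realized by two surgeries,
and that it survives stabilizations. Lemma \ref{lemmastab} then makes it transitive.

By modifying $f_S$ over small disks, we arrange that $P\subset c$ and that some component of $S_c$ meets both levels $0$ and $1$.
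In this section, all Seifert surfaces are connected. It follows that $Y$ and $\partial Y$ are connected.
Choose a set $O\supset P$ with one point on each component of $c$, and set $\hat O=O\cup tO\subset\partial Y$. Since $H_0(\Sigma,O)=0$, the Mayer--Vietoris sequence gives
\begin{equation}\label{eqMV}
H_1(\tilde X,\tilde O)=\coker\big(ti_0-i_1:R\otimes H_1(\Sigma,O)\to R\otimes H_1(Y,\hat O)\big).
\end{equation}
The module $\Al(X)$ is the submodule of classes whose boundary is supported in $\tilde P$.

Let $\Sigma$ and $\Sigma'$ be connected surfaces with boundary $c$. A {\em rational cylinder} from $\Sigma$ to $\Sigma'$ is a $\Q$HH $W$ with
$\partial W=\Sigma'\cup_c(-\Sigma)$, such that both maps $H_1(\Sigma,O)\to H_1(W,O)\leftarrow H_1(\Sigma',O)$ are isomorphisms.
It induces an isomorphism $\theta:H_1(\Sigma,O)\to H_1(\Sigma',O)$. Stacking cylinders composes these isomorphisms, and the mirror image $-W$ induces $\theta^{-1}$.

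If $\Sigma$ and $\Sigma'$ are Seifert surfaces of $X$ and $X'$, define $\Theta:H_1(\partial Y,\hat O)\to H_1(\partial Y',\hat O)$ to be $\theta$ on the two copies of $\Sigma$ and the identity on $S_c$.
This map is induced by a rational homology cobordism, obtained by gluing $W$ and $-W$ to $\partial Y\times[0,1]$.
Hence it restricts to an isomorphism $H_1(\partial Y)\to H_1(\partial Y')$ which preserves the intersection form.

\begin{definition}
A {\em similarity} from $(X,\Sigma)$ to $(X',\Sigma')$ is a pair $(\theta,\eta)$, where $\theta$ is induced by a rational cylinder, and
$\eta:H_1(Y,\hat O)\to H_1(Y',\hat O)$ is an isomorphism which commutes with the boundary maps to $H_0(\hat O)$ and which agrees with $\Theta$ on the classes coming from $\partial Y$.
\end{definition}

By \eqref{eqMV}, a similarity induces an isomorphism $\Al(X)\to\Al(X')$. This is compatible with composition and inversion of similarities.
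Homeomorphisms of covered manifolds provide similarities. Those which come from isotopies induce the identity.

\begin{lemma}\label{lemmaone}
Let $Y$ and $Y'$ be compact connected oriented 3-manifolds with the same non-empty connected boundary. Let $\eta:H_1(Y)\to H_1(Y')$ be an isomorphism which commutes with the maps from $H_1(\partial Y)$.
Then $\eta$ is induced by a single LP-surgery from $Y$ to $Y'$.
\end{lemma}
\begin{proof}
Let $g$ be the genus of $\partial Y$. Choose $v_1,\dots,v_r\in H_1(Y)$ which map to a basis of $H_1(Y,\partial Y)$, so that $\dim H_1(Y)=g+r$.
After taking multiples, the $v_j$ and the $\eta(v_j)$ are integral classes. Represent them by disjoint arcs with ends in a small disk of the boundary.
Regular neighborhoods of the union of the boundary and of the arcs give embeddings of one manifold $C$ in $Y$ and in $Y'$. The induced maps on $H_1$ are onto, and they differ by $\eta$.

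Let $A\subset Y$ and $B\subset Y'$ be the closures of the complements of $C$. Since $H_1(A,\partial A)=H_1(Y,C)=0$, the manifold $A$ is a $\Q$HH, of genus $g+r$.
The map $H_1(\partial A)\to H_1(C)\to H_1(Y)$ is onto, so its kernel has dimension $g+r$. This kernel contains $\Lag_A$, hence equals $\Lag_A$.
The same holds for $B$. Thus $\Lag_A=\Lag_B$, and $(\frac BA)$ is the required surgery.
\end{proof}

\begin{lemma}\label{lemmatwo}
An isomorphism induced by a similarity is induced by a sequence of two null LP-surgeries.
\end{lemma}
\begin{proof}
Let $(\theta,\eta)$ be a similarity from $(X,\Sigma)$ to $(X',\Sigma')$, and let $W$ be a rational cylinder which induces $\theta$.
Let $A$ be a product neighborhood of $\Sigma$, pinched along $c$. It is a handlebody over which the covering is trivial, and its boundary is the double of $\Sigma$.
Set $B=W\cup_{\Sigma'}(-W)$. This is a $\Q$HH with the same boundary. The Lagrangian $\Lag_A$ consists of the doubles of the classes $x\in H_1(\Sigma,O)$.
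In $B$, both copies of $x$ are homologous to $\theta x$. Hence $\Lag_A\subset\Lag_B$, and equality follows from the dimensions.

Set $X''=X(\frac BA)$. The middle surface $\Sigma'$ of $B$ is a Seifert surface of $X''$, and cutting along it gives $Y''=(-W)\cup Y\cup W$.
The inclusion $Y\subset Y''$ induces an isomorphism $\eta_0$, and $(\theta,\eta_0)$ is a similarity from $(X,\Sigma)$ to $(X'',\Sigma')$.
It induces the same isomorphism as the surgery, since both are the identity on the relative cycles carried by the translates of $Y$.

Now $(id,\eta\eta_0^{-1})$ is a similarity from $(X'',\Sigma')$ to $(X',\Sigma')$. By Lemma \ref{lemmaone}, one LP-surgery turns $Y''$ into $Y'$ and induces $\eta\eta_0^{-1}$ on $H_1(Y'')$.
It then induces $\eta\eta_0^{-1}$ on $H_1(Y'',\hat O)$, which is generated by $H_1(Y'')$ and $H_1(\partial Y'',\hat O)$. This surgery is null in $X''$, because it misses $\Sigma'$.
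\end{proof}

For knots, the middle knot in this proof bounds two Seifert surfaces, which carry Seifert matrices of the first knot and of the last one.
By contrast, Liu and Yuan \cite{LY} show that two given S-equivalent matrices need not be carried by a common knot in $S^3$.

\begin{lemma}\label{lemmatube}
Let $(\theta,\eta)$ be a similarity from $(X,\Sigma)$ to $(X',\Sigma')$. For any stabilization $\Sigma_1$ of $\Sigma$, there are a stabilization $\Sigma_1'$ of $\Sigma'$
and a similarity from $(X,\Sigma_1)$ to $(X',\Sigma'_1)$ which induces the same isomorphism as $(\theta,\eta)$.
\end{lemma}
\begin{proof}
It suffices to treat one tube, added along an arc $a\subset Y$. We assume that the ends of $a$ lie on $\Sigma$, the case of $t\Sigma$ being symmetric. Slide them into a small disk.
Let $N(a)$ be a tubular neighborhood of $a$, and let $Y_0$ be the closure of $Y\setminus N(a)$. Then
$$H_1(\partial Y_0,\hat O)=H_1(\partial Y,\hat O)\oplus\Q m\oplus\Q\ell,\qquad H_1(Y,\hat O)=H_1(Y_0,\hat O)/\Q m,$$
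where $m$ is a meridian of the tube, $\ell$ runs along the tube and closes up in the disk, and $\langle m,\ell\rangle=1$.

Let $v\in H_1(Y)$ be the class of $\ell$. Choose an integer $n>0$ such that $n\eta(v)$ is integral. Represent $n\eta(v)$ by an arc $a'\subset Y'$ with ends in a small disk of $\Sigma'$.
Define $\Sigma'_1$, $Y'_0$, $m'$ and $\ell'$ from this arc. For $s\in\Q$, extend $\Theta$ to $\Theta_0:H_1(\partial Y_0,\hat O)\to H_1(\partial Y_0',\hat O)$ by
\begin{equation}\label{eqtube}
m\mapsto nm',\qquad \ell\mapsto\frac1n\ell'+sm'.
\end{equation}

\paragraph{Step 1:} For a suitable $s$, the map $\eta$ lifts to an isomorphism $\eta_0:H_1(Y_0,\hat O)\to H_1(Y_0',\hat O)$ which agrees with $\Theta_0$ on the classes coming from $\partial Y_0$.

Let $\Lag$ and $\Lag_0$ be the kernels of $H_1(\partial Y)\to H_1(Y)$ and $H_1(\partial Y_0)\to H_1(Y_0)$. They are Lagrangian subspaces.
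Define $\Lag'$ and $\Lag'_0$ in the same way, and note that $\Lag'=\Theta(\Lag)$.

First assume that $v$ does not come from $H_1(\partial Y)$. Then no element of $\Lag_0$ has a non-zero coefficient on $\ell$, so that $m\in\Lag_0^\perp=\Lag_0$.
Similarly $m'\in\Lag'_0$. Take $s=0$ and $\eta_0=\eta$.

Now assume that $v$ is the image of $w\in H_1(\partial Y)$. Then $\ell-w+rm\in\Lag_0$ for some $r\in\Q$. For $x\in\Lag$, there is $q\in\Q$ with $x+qm\in\Lag_0$.
These two elements are orthogonal, which gives $q=\langle x,w\rangle$. Counting dimensions, $\Lag_0$ is spanned by
$$\ell-w+rm\quad\textrm{and}\quad x+\langle x,w\rangle m\quad(x\in\Lag).$$
In the same way, for some $r'\in\Q$, the space $\Lag'_0$ is spanned by
$$\ell'-n\Theta w+r'm'\quad\textrm{and}\quad \Theta x+n\langle x,w\rangle m'\quad(x\in\Lag).$$
For $s=\frac{r'}n-rn$, we get $\Theta_0(\Lag_0)=\Lag'_0$. Hence $\Theta_0$ induces an isomorphism between the images of the boundaries in $H_1(Y_0,\hat O)$ and $H_1(Y'_0,\hat O)$.
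It sends $\Q m$ to $\Q m'$, and it lifts the restriction of $\eta$. Extend it by any lift of $\eta$ on a complementary subspace.

\paragraph{Step 2:} Construction of the similarity.

We have $H_1(\Sigma_1,O)=H_1(\Sigma,O)\oplus\Q m\oplus\Q\ell$. Extend $\theta$ to a map $\theta_1$ by \eqref{eqtube}.
Let $W$ be a rational cylinder which induces $\theta$. The surface $\Sigma_1'\cup_c(-\Sigma_1)$ is the connected sum of $\partial W$ and two tori.
Since \eqref{eqtube} has determinant $1$, the subspace $\Lag_W\oplus\{x-\theta_1x\,|\,x\in\Q m\oplus\Q\ell\}$ is Lagrangian.
The handlebody given by Lemma \ref{lemmahand} is a rational cylinder which induces $\theta_1$.

Cutting $X$ along $\Sigma_1$ gives $Y_1=Y_0\cup tN(a)$, where $tN(a)$ is attached as a 1-handle. Thus
$H_1(Y_1,\hat O)=H_1(Y_0,\hat O)\oplus\Q\, i_1(\ell)$ and $i_1(m)=0$. Extend $\eta_0$ to $\eta_1$ by $i_1(\ell)\mapsto\frac1n i_1(\ell')$.
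Then $(\theta_1,\eta_1)$ is a similarity. The two induced maps on $H_1(\tilde X,\tilde O)$ agree on the image of $H_1(Y_0,\hat O)$, which generates this module by \eqref{eqMV}.
\end{proof}

\proofof{Proposition \ref{propshort}}
By Lemma \ref{lemmaconn}, a null LP-surgery can be performed in the complement of a connected Seifert surface. It is then an LP-surgery on $Y$,
so its canonical isomorphism is induced by a similarity with $\theta=id$.

Consider similarities $(X,\Sigma)\to(X',\Sigma'_a)$ and $(X',\Sigma'_b)\to(X'',\Sigma'')$. By Lemma \ref{lemmastab}, the surfaces $\Sigma'_a$ and $\Sigma'_b$ have a common stabilization.
Apply Lemma \ref{lemmatube} to the inverse of the first similarity and to the second one. We obtain composable similarities which induce the same two isomorphisms.
Hence the isomorphism induced by any finite sequence of null LP-surgeries is induced by one similarity, and Lemma \ref{lemmatwo} applies.
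\fin

\section{Recognizing handlebodies}\label{sechand}

From now on, $\kk$ is again $\Q$ or $\Z$. In this section and in the next one, a {\em move} is a null LP-surgery, required to be integral if $\kk=\Z$.
The following special case of our theorems is the one to which the general case will be reduced.

\begin{proposition}\label{prophand}
Let $E$ and $E'$ be covered manifolds with the same boundary $T$. Assume that $E$ is a handlebody, that $H_1(\tilde E',\tilde T)=0$, and that the kernel of
$H_1(\tilde T)\to H_1(\tilde E)$ maps to zero in $H_1(\tilde E')$. Then $E'$ and $E$ are related by a finite sequence of moves.
\end{proposition}
\begin{proof}
By Lemma \ref{lemmacons}, moves on $E'$ preserve the hypotheses. The covering of $E$ is defined by a primitive cohomology class.
By sliding handles according to the Euclidean algorithm, we find a non-separating disk $D\subset E$ dual to this class. We use $c=\partial D$ to define Seifert surfaces.
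Let $Y$ be the handlebody obtained by cutting $E$ along $D$, and let $h$ be its genus. Let $\Sigma$ be a connected Seifert surface of $E'$, of genus $g$,
and let $Y'$ be obtained by cutting $E'$ along $\Sigma$. We argue by induction on $g$.

We have $H_1(E',T)=H_1(\tilde E',\tilde T)/(t-1)=0$. By duality, $H_2(E';\F)=0$ for every field $\F$ which is a $\kk$-algebra.
Push $Y'$ into the interior of $E'$. Its complement is connected and contains $T$, so $H_3(E',Y';\F)=0$ and $H_2(Y';\F)=0$. Hence $Y'$ is a $\kk$HH, of genus $2g+h$.
In particular, replacing $Y'$ by a handlebody with the same Lagrangian is a move.

In the rest of the proof, coefficients are rational. Set $F=H_1(\Sigma)$ and $G=H_1(\partial Y)$. The two copies of $c$ separate $\partial Y'$, so that
$H_1(\partial Y')$ is the orthogonal sum of two copies of $F$ and of $G$. Moreover,
$$H_1(\tilde E')=\coker\big(ti_0-i_1:R\otimes F\to R\otimes H_1(Y')\big),$$
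and the image of $H_1(\tilde T)$ in this module is generated by $G$.

{\em Assume that $i_0,i_1:F\to H_1(Y')$ are both injective.} A non-zero element of the image of $ti_0-i_1$ then has non-zero terms in at least two degrees.
Hence $H_1(Y')$ injects into $H_1(\tilde E')$. The space $\Lag_Y\subset G$ is spanned by boundaries of disks of $E$, which vanish in $H_1(\tilde E')$ by hypothesis.
Thus $\Lag_Y\subset\Lag_{Y'}$.

We claim that $g=0$. Let $V$ be the quotient of $H_1(Y')$ by the image of $G$. This image has dimension at most $h$, so $\dim V\geq2g$.
Since $H_1(\tilde T)\to H_1(\tilde E')$ is onto, the map $ti_0-i_1:R\otimes F\to R\otimes V$ is onto. Hence $\dim V=2g$, and the determinant of this map is a monomial.
If $g>0$, its coefficient of degree $0$ or its coefficient of degree $2g$ vanishes. So there are $x\neq0$ in one of the two copies of $F$ and $z\in G$ such that $x+z\in\Lag_{Y'}$.
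This element is orthogonal to $\Lag_Y$, so $z\in\Lag_Y$. Then $x\in\Lag_{Y'}$, which contradicts the injectivity.

Thus $\Sigma$ is a disk, $\partial Y'=\partial Y$ and $\Lag_{Y'}=\Lag_Y$. The move $(\frac Y{Y'})$ turns $E'$ into $E$.

{\em Assume that $i_0$ or $i_1$ is not injective.} Its kernel contains a primitive integral class. Since $\partial\Sigma$ is connected, this class is represented by a
non-separating simple closed curve $a\subset\Sigma$. By Lemma \ref{lemmahand}, one move replaces $Y'$ by a handlebody in which the corresponding copy of $a$ bounds a disk.
Compress $\Sigma$ along this disk. We get a connected Seifert surface of genus $g-1$, and the induction hypothesis applies.
\end{proof}

\section{Topological realization of isomorphisms}\label{sectop}

In this section, we prove Theorems \ref{thmain} and \ref{thZ}. Fix an isomorphism of Blanchfield systems $\xi:\Al(X)\to\Al(X')$.
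Assume that the quotient of $\Mo(X)$ by its torsion is free over $R$. This is automatic for $\kk=\Q$, since $R$ is then principal.
Whenever we perform a move on $X'$, we compose $\xi$ with the canonical isomorphism and we keep the same notation.

Choose a Heegaard splitting $X=C\cup_TE$, where $E$ is a handlebody and $C$ is obtained from a collar of $S$ by attaching 1-handles.
The module $\Fr=H_1(\tilde C,\tilde S)$ is free, with basis given by lifts $\alpha_1,\dots,\alpha_n$ of the cores of the handles, extended through the collar.
The module $H_2(\tilde C,\tilde T)$ is free on lifts of the cocores, and the intersection pairing identifies it with the module of antilinear forms on $\Fr$.

Let $\Ke$ be the kernel of $H_1(\tilde T)\to H_1(\tilde E)$. It is generated by lifts of disjoint meridians of $E$, so the equivariant intersection form of $\tilde T$ vanishes on it.
Write $[x]\in\Fr$ for the image of a class $x$ of $H_1(\tilde T)$ or of $H_1(\tilde C,\tilde P)$. We have $\Mo(X)=\Fr/[\Ke]$.

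An embedding of $C$ in $X'$ is {\em adapted} if it lifts to an equivariant embedding of $\tilde C$ which is the identity on $\tilde S$, and if the induced map
$H_1(\tilde C,\tilde P)\to\Al(X')$ is the composition of $H_1(\tilde C,\tilde P)\to\Al(X)$ with $\xi$.
Our aim is to find an adapted embedding whose complement satisfies the hypotheses of Proposition \ref{prophand}.

\begin{lemma}\label{lemmaadapt}
After finitely many moves on $X'$, there is an adapted embedding.
\end{lemma}
\begin{proof}
Join the ends of $\alpha_j$ to $\tilde P$ by paths in $\tilde S$, so that $\alpha_j$ defines a class in $\Al(X)$. Choose a path $\gamma_j$ in $\tilde X'$ with the same ends as $\alpha_j$,
and complete it by the same paths. Since $\xi$ commutes with $\partial$, the class $v_j=\xi(\alpha_j)-\gamma_j$ lies in $H_1(\tilde X')$.

If $\kk=\Q$, we first make the $v_j$ integral. For some integer $d>0$, the class $dv_j$ is represented by a closed lift of a knot $J\subset X'$.
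Consider the product of a pair of pants, with boundary curves $q_0,q_1,q_2$, and of a circle $e$. Fill two boundary tori along $dq_1+e$ and $dq_2-e$.
We obtain a genus one $\Q$HH whose Lagrangian is spanned by $q_0$, and in which $e=dq_2$. Glue it in place of a tubular neighborhood of $J$, sending $q_0$ to a meridian and $e$ to a parallel of $J$.
After this move, $v_j$ is represented by a lift of $q_2$. Integral classes remain integral, since curves can be pushed off $J$.

As $\tilde X'$ is connected, we can now add loops to the $\gamma_j$ so that all $v_j$ vanish. Perturb the projections of the $\gamma_j$ to disjoint properly embedded arcs.
A regular neighborhood of the union of $S$ and of these arcs gives an embedding of $C$. It is adapted, because $H_1(\tilde C,\tilde P)$ is generated by the $\alpha_j$ and by the image of $\Bo$.
\end{proof}

Given an adapted embedding, write $X'=C\cup_TE'$. The covering $\tilde E'$ is connected, since it is obtained from $\tilde X'$ by removing a collar and neighborhoods of arcs.
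We have $\Mo(X')=\Fr/[\Ke]$, and each $k\in\Ke$ bounds a chain $\sigma_k$ in the interior of $\tilde X'$.
This chain defines a class in $H_2(\tilde X',\tilde E')=H_2(\tilde C,\tilde T)$. For $k,l\in\Ke$, set
$$\beta(k,l)=\sigma_k\cdot[l]=lk_e(k,l^-),$$
where $l^-$ is a push-off of $l$ into $\tilde C$ and the linking number is computed in $\tilde X'$. Since the intersection form of $\tilde T$ vanishes on $\Ke$,
pushing $l$ to the other side gives the same value. Hence $\beta$ is hermitian. It depends on $l$ only through $[l]$, so it is a hermitian form on $[\Ke]\subset\Fr$.

\begin{lemma}\label{lemmaext}
The form $\beta$ extends to a hermitian form $\Fr\times\Fr\to R$.
\end{lemma}
\begin{proof}
Let $\Sat\subset\Fr$ be the preimage of the torsion submodule of $\Mo(X)$. The form $\beta$ has a unique $\Q(t)$-valued hermitian extension to $\Sat$.
Let us prove that it takes values in $R$.

Let $[x],[y]\in\Sat$, with $x,y\in H_1(\tilde C,\tilde P)$. Choose $\delta\neq0$ and $k\in\Ke$ with $\delta[x]=[k]$. Then $\beta([x],[y])=\frac1\delta\sigma_k\cdot[y]$.
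Represent $x$ and $y$ in $\tilde C\setminus\tilde T$, as in the definition of $\phi_X$. There are $u\in\Bo$ and a 2-chain $\rho$ in $\tilde C\setminus\tilde P^\sharp$ such that
$\partial\rho=\delta x-u-k$. In $\tilde X$, the cycle $k$ bounds a chain in $\tilde E$, which misses $y$. In $\tilde X'$, it bounds $\sigma_k$. Therefore, modulo $R$,
$$\phi_X(x,y;\delta,u)=\frac1\delta\,\rho\cdot y,\qquad\phi_{X'}(\xi x,\xi y;\delta,u)=\frac1\delta(\rho+\sigma_k)\cdot y.$$
Since $\xi$ preserves the pairing, $\beta([x],[y])\in R$.

By hypothesis, $\Fr/\Sat$ is free. Thus $\Sat$ is a direct summand of $\Fr$, and we extend $\beta$ by zero on a complement.
\end{proof}

\begin{lemma}\label{lemmazero}
After finitely many moves on $X'$, there is an adapted embedding for which $\beta=0$.
\end{lemma}
\begin{proof}
Let $\nu:\Fr\to R$ be a non-zero antilinear form with all $\nu(\alpha_j)$ in $\Zt$. Write each $\nu(\alpha_j)$ as a sum of terms $\pm t^a$.
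For each term, take a parallel copy of the cocore of the $j$-th handle, slightly extended into $E'$. Choose its orientation and its lift so that its intersection with $\alpha_j$ is that term.
Since $\tilde E'$ is connected, these disjoint disks can be joined in a chain by bands in $E'$ which respect the orientations and the lifts.
We get an embedded disk $\Delta\subset X'$, with boundary $J\subset Int(E')$, and a lift $\Delta_0$ of $\Delta$ such that $\Delta_0\cdot y=\nu(y)$ for all $y\in\Fr$.

Perform a Dehn surgery on $J$ with integral coefficient $d\neq0$, where $d=\pm1$ if $\kk=\Z$. It replaces a ball around $\Delta$ by a $\kk$-homology ball, so it is a move.
It also takes place inside $E'$, so $C$ is still embedded in the new manifold. This embedding is adapted. Indeed, a chain of $\tilde C$ can be pushed off the lifts of the ball
at the cost of adding lifts of the meridian of $J$, and these vanish in homology with coefficients in $\kk$ after the surgery.
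The lifts of $J$ bound disjoint disks, so the usual formula for linking numbers after surgery shows that $\beta(k,l)$ is replaced by
$$\beta(k,l)-\frac1d\,lk_e(k,\partial\Delta_0)\,lk_e(\partial\Delta_0,l^-)=\beta(k,l)-\frac1d\,\overline{\nu([k])}\,\nu([l]).$$

It remains to write the extension given by Lemma \ref{lemmaext} as a sum of such forms $\frac1d\bar\nu\nu$. After clearing denominators, its matrix has coefficients in $\Zt$.
The constant terms on the diagonal give sums of forms $\pm\bar\nu\nu$. All other terms can be grouped into forms
$$\bar\nu_1\nu_2+\bar\nu_2\nu_1=\overline{(\nu_1+\nu_2)}(\nu_1+\nu_2)-\bar\nu_1\nu_1-\bar\nu_2\nu_2.$$
This gives the required decomposition.
\end{proof}

\begin{proposition}\label{propreal}
The isomorphism $\xi$ is induced by a finite sequence of moves.
\end{proposition}
\begin{proof}
Moves are reversible, so we may assume that there is an adapted embedding with $\beta=0$. We check the hypotheses of Proposition \ref{prophand}.
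First, $H_1(\tilde E',\tilde T)=H_1(\tilde X',\tilde C)=0$, because $\Fr\to\Mo(X')$ is onto and $H_0(\tilde C,\tilde S)=0$.

Next, let $k\in\Ke$. The antilinear form $y\mapsto\sigma_k\cdot y$ on $\Fr$ vanishes on $[\Ke]$, so it factors through $\Mo(X')$.
Since $H_0(\tilde X',\tilde S)=0$, Poincar\'e duality identifies $H_2(\tilde X')\cong H^1(X',S;R)$ with the module of antilinear forms on $\Mo(X')$.
Hence there is a 2-cycle $z$ such that $(\sigma_k-z)\cdot y=0$ for all $y\in\Fr$. This means that $\sigma_k-z$ is zero in $H_2(\tilde X',\tilde E')$.
Its boundary $k$ is therefore zero in $H_1(\tilde E')$.

By Proposition \ref{prophand}, a sequence of moves outside $C$ turns $X=C\cup E$ into $X'=C\cup E'$. The induced isomorphism agrees with $\xi$ on the image of $H_1(\tilde C,\tilde P)$,
which is all of $\Al(X)$.
\end{proof}

\proofof{Theorem \ref{thmain}} Combine Propositions \ref{propreal} and \ref{propshort}. \fin

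\proofof{Theorem \ref{thZ}}
By Proposition \ref{propreal}, $\xi$ is induced by integral null LP-surgeries. Auclair and Lescop \cite[Lemma 4.11]{AL} proved that two $\Z$HH's with the same boundary and the same Lagrangian
are related by Borromean surgeries in their interiors. Hence $\xi$ is induced by a sequence of null-moves. A Borromean surgery removes and inserts regular neighborhoods of graphs.
By general position, these moves can be performed simultaneously on disjoint handlebodies of $X$. Connect the handlebodies by 1-handles along a tree.
The covering is trivial over the union, and the moves together form one integral null LP-surgery.
\fin

\section{Optimality}\label{secopt}

\subsection{One surgery is not enough}

The example of \cite[Section 7]{M1} uses that both ambient manifolds are integral homology spheres. To prove Theorem \ref{thopt}, we need an obstruction which holds in general.

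\begin{lemma}\label{lemmaineq}
Let $X'=X(\frac BA)$ be obtained by one null LP-surgery, and let $p$ be a prime. Then
$$\dim H_2(X';\F_p)\leq\dim H_2(X;\F_p)+2\rk H_2(\tilde X';\F_p),$$
where $\rk$ denotes the rank over $\F_p[t^{\pm1}]$.
\end{lemma}
\begin{proof}
In this proof, coefficients are in $\F_p$. Set $a=\dim H_2(A)$, $b=\dim H_2(B)$ and $X_0=X\setminus Int(A)$. Since $X_0$ is connected and contains $S$, we have $H_3(X_0,\partial A)=0$,
and similarly in the covering. Hence $H_2(A)$, $H_2(B)$ and $H_2(\tilde B)$ inject into $H_2(X)$, $H_2(X')$ and $H_2(\tilde X')$ respectively. In particular, $b\leq\rk H_2(\tilde X')$.

Let $g$ be the genus of $\partial A$. Let $L_A,L_B\subset H_1(\partial A)$ be the kernels of the maps to $H_1(A)$ and $H_1(B)$. They have dimension $g$.
Using $\partial:H_2(X_0,\partial A)\to H_1(\partial A)$, the exact sequences of $(X,A)$ and $(X',B)$ give
$$\dim H_2(X)=a+\dim\partial^{-1}(L_A),\qquad\dim H_2(X')=b+\dim\partial^{-1}(L_B).$$
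Let $L$ be the reduction modulo $p$ of the lattice of integral classes in the common rational Lagrangian. It has dimension $g$.
This lattice maps to the torsion subgroup of $H_1(A;\Z)$, whose $p$-rank is $a$ because $H_2(A;\Z)=0$. Thus $L\cap L_A$ has codimension at most $a$ in $L$.
Similarly, $L\cap L_B$ has codimension at most $b$ in $L$. It follows that $L_A\cap L_B$ has codimension at most $a+b$ in $L_B$.
Hence $\dim\partial^{-1}(L_B)\leq\dim\partial^{-1}(L_A)+a+b$, which gives $\dim H_2(X')\leq\dim H_2(X)+2b$.
\end{proof}

Let $U$ be the exterior of the trivial knot in $S^3$. Any hermitian matrix $\Omega$ over $\Zt$ is the equivariant linking matrix of a framed link in $U$ with null-homotopic components.
As in Levine \cite{Lev}, one starts with a trivial link and adds clasps along paths which wind around $U$. Let $U_\Omega$ be the result of the surgery on such a link.
With any coefficients, $H_1(\tilde U_\Omega)$ and $H_2(\tilde U_\Omega)$ are the cokernel and the kernel of $\Omega$, and $H_2(U_\Omega)$ is the kernel of $\Omega(1)$.

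\medskip
\proofof{Theorem \ref{thopt}}
Let $N$ be the $n\times n$ matrix with $2$ on the diagonal, $t-1$ just above the diagonal, and $0$ elsewhere. Set
$$\Omega=\begin{pmatrix}0&N\\ \bar N^{T}&0\end{pmatrix}.$$
Since $\det\Omega=\pm4^n$, the manifold $U_\Omega$ is the exterior associated with a $\Q$SK-pair whose rational Alexander module is trivial.
By Corollary \ref{corknot}, it is obtained from $U$ by two null LP-surgeries. Modulo $2$, we have $\Omega(1)=0$, whereas $\Omega$ has rank $2n-2$. Thus
$$\dim H_2(U_\Omega;\F_2)=2n,\qquad\rk H_2(\tilde U_\Omega;\F_2)=2.$$

Since $\tilde X$ is connected, $U$ embeds in $Int(X)$ compatibly with the coverings. Let $X_n$ be obtained by replacing $U$ by $U_\Omega$. It is obtained from $X$ by two null LP-surgeries.
As in the previous proof, $H_2(U_\Omega;\F_2)$ injects into $H_2(X_n;\F_2)$, so $\dim H_2(X_n;\F_2)\geq2n$.
On the other hand, the homology of $\partial\tilde U$ has rank zero. By the Mayer--Vietoris sequence, $\rk H_2(\tilde X_n;\F_2)$ does not depend on $n$.
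For $n$ large, the inequality of Lemma \ref{lemmaineq} fails.
\fin

\subsection{Necessity of the hypotheses}

\begin{proposition}\label{propperi}
There are infinitely many knots in rational homology spheres which all have the same exterior, hence the same Alexander module and Blanchfield form,
and no two of which are related by null LP-surgeries. They can be chosen of order $2$ in manifolds with first homology group $(\Z/2\Z)^2$.
\end{proposition}
\begin{proof}
Let $X$ be the orientable interval bundle over the Klein bottle. Its fundamental group is $\langle a,\lambda\,|\,a\lambda a^{-1}\lambda\rangle$, and its peripheral subgroup is generated by $a^2$ and $\lambda$.
For $k\geq0$, let $M_k$ be the filling of $X$ along $\mu_k=a^2\lambda^{2k}$, and let $K_k$ be the core of the filling. Then $H_1(M_k;\Z)=(\Z/2\Z)^2$, and $K_k$ is homologous to $\lambda$.

The infinite cyclic covering is defined by $a\mapsto t$ and $\lambda\mapsto1$. Over $\Q$, lifting the loops to paths gives $\Al(X)=Ra\oplus\frac R{(1+t)}\lambda$ and $\mu_k=(1+t)a+2k\lambda$.
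In $\Al(X)/(1+t)\Al(X)$, we thus have $\mu_k=2k\lambda$ and $\lambda\neq0$. The meridian $\mu_k$ and the rational longitude $\lambda$ are determined by the knot up to orientation.
By Lemma \ref{lemmacons}, $k$ is invariant under null LP-surgeries.
\end{proof}

\begin{proposition}\label{propfree}
There are covered manifolds with isomorphic integral Blanchfield systems which are not related by integral LP-surgeries.
\end{proposition}
\begin{proof}
Take a link $J\cup J_1\cup J_2$ in $U$ with equivariant linking matrix
$$\begin{pmatrix}0&2&1-t\\2&0&0\\1-t^{-1}&0&0\end{pmatrix}.$$
Let $X$ be obtained by surgery on $J_1\cup J_2$ and by removing a tubular neighborhood $N(J)$. The module $H_1(\tilde X;\Z)$ is generated by the meridians $m,m_1,m_2$,
with relations $2m=(1-t)m=0$. The parallel of $J$ is $\ell=2m_1+(1-t)m_2$. The quotient of $H_1(\tilde X;\Z)$ by the image of $H_1(\tilde S;\Z)$ is $R^2/R(2,1-t)$, which is torsion-free.
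It embeds in $\Mo(X)$ with cokernel $R$. Hence $\Mo(X)$ is torsion-free.

Let $X'$ be the same manifold, where the parametrization of $\partial N(J)$ is changed by two Dehn twists along $m$, so that $\ell$ becomes $\ell+2m$. Since $2m=0$, the map $\iota$ is unchanged.
By Lemma \ref{lemmadefect}, the identity is an isomorphism of integral Blanchfield systems.

Fill $\partial U$ as in $S^3$, and fill $\partial N(J)$ along the curve parametrized as $\ell$. From $X$ and $X'$, we get closed manifolds with linking matrices
$\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)\oplus(0)$ and $\left(\begin{smallmatrix}2&2\\2&0\end{smallmatrix}\right)\oplus(0)$.
In the first one, every torsion class has self-linking $0$ in $\Q/\Z$. In the second one, some class has self-linking $\frac12$.
This concludes, since integral LP-surgeries preserve the linking form.
\end{proof}

Finally, Theorem \ref{thmain} does not extend as stated to all abelian coverings. Consider the punctured 3-torus with its $\Z^3$-covering.
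The modules $\Al$ and $\Mo$ are both the augmentation ideal, which is torsion-free and does not depend on the orientation.
However, the triple intersection number of three surfaces dual to the covering changes sign with the orientation.
It is preserved by a null LP-surgery, since the surfaces can be chosen outside the replaced $\Q$HH.

\end{document}
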